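\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
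\numberwithin{equation}{section}

\begin{document}

\title{The ranks of Ulrich bundles on three dimensional scrolls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a three-dimensional scroll over a $K3$ surface or an anticanonical rational surface supports Ulrich bundles of odd rank if and only if one congruence holds. We then find the exact set of ranks for the classical scrolls of low degree. In particular, the very general $K3$ scroll in $\PP^5$ supports Ulrich bundles of every rank except $1$, $3$ and $5$.
\end{abstract}

\maketitle

\section*{Introduction}

A vector bundle $\cG$ on a smooth variety $X\subset\PP^n$ is Ulrich if $\cG(-j)$ has no cohomology for $1\le j\le\dim X$. Eisenbud and Schreyer \cite{ESW} used these bundles to present Chow forms, and asked whether they always exist and how small their rank can be. Anghel \cite{Ang} has recently given surfaces that have none. Where they do exist, one would like to know all their ranks.

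We study this problem for a three-dimensional scroll $X=\PP(\cE)$ over a surface $S$, with its tautological polarization. Fania, Lelli-Chiesa and Pons-Llopis \cite[Theorem 0.1]{FLP} treated ranks one and two for the four scrolls in $\PP^5$ classified by Ottaviani \cite{Ott}, and for scrolls of low degree over $\PP^2$, the quadric $\mathcal Q^2$ and $\FF_1$. They also showed that an Ulrich bundle on $(S,\det\cE)$ has a twisted pullback which is Ulrich on $X$; see \cite{Hoc} for scrolls of higher dimension. When $S$ is a $K3$ surface or an anticanonical rational surface, the rank two bundles of \cite{Fae} and \cite{Cas} therefore give all even ranks on $X$. Higher ranks have since been studied for several families of scrolls over Hirzebruch surfaces \cite{FF24,FF25,FFMP,FF26}. For decomposable $\cE$ on $\PP^2$, the twisted pullbacks are classified in \cite{BM}, where other bundles of even rank are also discussed.

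Our subject is the odd ranks, particularly when $X$ has no Ulrich line bundle and $(S,\det\cE)$ has no Ulrich bundle of odd rank. Let $o(X)$ be the least odd rank of an Ulrich bundle on $X$, with $o(X)=\infty$ if there is none. Our first result has no restriction on the degree, the Picard group or the very ample bundle $\cE$.

\begin{thm}\label{A}
Let $S$ be a $K3$ surface or a rational surface with $|-K_S|\ne\emptyset$. Let $X=\PP(\cE)$ be a three-dimensional scroll over $S$ of sectional genus $g$. Then $o(X)$ is finite if and only if
\begin{equation}\label{cong}
g-1\ \in\ c_1(\cE)\cdot\Pic(S)+c_2(\cE)\,\ZZ .
\end{equation}
The ranks of the Ulrich bundles on $X$ are exactly the positive even integers and the odd integers $r\geq o(X)$. Every Ulrich bundle of rank $o(X)$ is stable.
\end{thm}

Our second result computes $o(X)$, and hence the whole set of ranks, for the scrolls treated in \cite{FLP} and for many others.

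\begin{thm}\label{B}
Let $X=\PP(\cE)$ be a three-dimensional scroll over $S$.
\begin{enumerate}
\item Let $X\subset\PP^5$ be a $K3$ scroll. Then $X$ supports an Ulrich bundle of rank $7$, whatever its Picard group. If $\Pic(S)$ has rank one, then $o(X)=7$, so that $X$ supports an Ulrich bundle of rank $r$ if and only if $r\notin\{1,3,5\}$ (Theorem \ref{seven} and Corollary \ref{K3cor}).
\item Let $S=\PP^2$ and $c_1(\cE)=4$. Then $3\le c_2(\cE)\le 10$, and $o(X)$ is as follows (Theorem \ref{four}):
\[
\begin{array}{c|cccccccc}
c_2(\cE)&3&4&5&6&7&8&9&10\\ \hline
o(X)&5&\infty&5&1&5&\infty&3&1
\end{array}
\]
\item Let $S=\PP^2$, with $c_1(\cE)$ odd or equal to $2$. Then $o(X)=1$ if $\cE(-1)$ or $\cE(-2)$ has no cohomology, and $o(X)=3$ otherwise.
\item If $S=\mathcal Q^2$, or if $X$ is a Palatini scroll, then $o(X)=1$. If $S=\FF_1$, $c_1(\cE)=3C_0+5f$ and $c_2(\cE)\in\{10,11\}$, then $o(X)=3$.
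\end{enumerate}
\end{thm}

The new statements are Theorem \ref{A} for odd ranks, and items (1) and (2) beyond ranks one and two. Items (3) and (4) essentially follow from \cite{FLP,CMR,FF24} and are included to complete the list. The number $o(X)$ can be finite and arbitrarily large (Remark \ref{last}). It can also exceed the natural numerical bound: the three values $5$ in the table come from a skew-symmetry of Serre duality which forbids rank $3$. We do not obtain a formula for $o(X)$ for every $\cE$, and we do not decide which of the higher ranks are attained by stable bundles.

Our bundles are extensions of two pullbacks with different twists. Extensions of Ulrich bundles are a standard tool in the papers above, but here the two terms need not be Ulrich: their cohomologies cancel. To obtain the cancellation we modify sheaves at points and then deform them. This technique goes back to Artamkin \cite{Art91} and was applied to Ulrich bundles by Faenzi \cite{Fae}; see also \cite{CH}. We need a version of it that carries an extension class along.

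Section \ref{prelim} fixes notation. Section \ref{general} contains the numerical obstruction and the deformation argument. Theorem \ref{B} is proved in Sections \ref{K3} and \ref{rational}, and Theorem \ref{A} in Section \ref{odd}.

\section{Notation and preliminaries}\label{prelim}

The ground field is $\CC$. A coherent sheaf is \emph{acyclic} if all its cohomology groups vanish, including $H^0$.

Throughout, $S$ is a smooth surface as in Theorem \ref{A} and $K=K_S$. Thus $h^1(\cO_S)=0$, $h^0(-K)>0$, and $p_g=h^0(K)$ is $1$ or $0$ according as $S$ is $K3$ or rational. A three-dimensional scroll over $S$ is a projective bundle $\pi\colon X=\PP(\cE)\to S$, where $\rk\cE=2$ and $\xi=\cO_{\PP(\cE)}(1)$ is very ample. The divisor $H=c_1(\cE)$ is then very ample. We omit $\pi^*$ on divisors. We have $K_X=-2\xi+K+H$, and the degree and sectional genus of $X$ are given by
\[
d=H^2-c_2(\cE),\qquad 2g-2=H\cdot(H+K).
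\]
For $j=1,0,-1,-2$ the complex $R\pi_*\cO_X(j\xi)$ is $\cE$, $\cO_S$, $0$ and $\cO_S(-H)[-1]$ respectively. For a sheaf $\cF$ on $S$, Riemann--Roch gives
\begin{align}
\chi(\cF\otimes\cE)&=2\chi(\cF)+c_1(\cF)\cdot H+(d-g+1)\rk\cF,\label{RR1}\\
\chi(\cF)-\chi(\cF(-H))&=c_1(\cF)\cdot H-(g-1)\rk\cF.\label{RR2}
\end{align}

The following facts are standard; see \cite[\S2]{ESW} and \cite[\S2]{CHGS}.

\begin{prop}\label{facts}
Let $\cG$ be a coherent sheaf of rank $r>0$ on $X$ such that $\cG(-j\xi)$ is acyclic for $j=1,2,3$.
\begin{itemize}
\item[(i)] $\cG$ is locally free, hence an Ulrich bundle, and it is globally generated.
\item[(ii)] Its Ulrich dual $\cG^\vee(K_X+4\xi)$ is Ulrich.
\item[(iii)] $c_1(\cG)\cdot\xi^2=r(d+g-1)$.
\item[(iv)] $\cG$ is slope semistable. If it is not slope stable, it is an extension of two Ulrich bundles of smaller rank.
\end{itemize}
\end{prop}

We also use two facts from deformation theory. First, a torsion-free sheaf $\cF$ on $S$ with $\Hom(\cF,\cF(K))=H^0(K)\cdot\mathrm{id}$ has unobstructed deformations, because the traceless part of $\Ext^2(\cF,\cF)$ vanishes \cite{Muk,Art89}. Second, let $\cF_t$ be a flat family over a smooth base and $\cN$ a vector bundle. Near $t=0$ the groups $\Ext^i(\cF_t,\cN)$ are computed, compatibly with base change, by a finite complex of free modules whose differentials vanish at $0$. The derivatives of these differentials at $0$ are, up to sign, the Yoneda products with the Kodaira--Spencer classes. The same holds for $H^i(\cF_t\otimes\cN)$. We call these the \emph{minimal complexes} of the family.

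\section{General constructions}\label{general}

We begin with the numerical obstruction.

\begin{lem}\label{num}
Let $\cG$ be an Ulrich bundle of rank $r$ on $X$, and write $c_1(\cG)=(r+k)\xi+D$ with $D\in\Pic(S)$. On every fibre of $\pi$, the bundle $\cG$ is a sum of line bundles of degrees $0$, $1$ or $2$. Moreover
\begin{equation}\label{deg}
|k|\le r,\qquad kd+D\cdot H=r(g-1).
\end{equation}
If $r$ is odd, then \eqref{cong} holds.
\end{lem}

\begin{proof}
Both $\cG$ and its Ulrich dual are globally generated, and $K_X+4\xi$ has degree $2$ on the fibres. This gives the splitting type, hence $|k|\le r$. The equality is Proposition \ref{facts}(iii). The last claim follows because $2g-2$ and $d+c_2(\cE)$ lie in $H\cdot\Pic(S)$.
\end{proof}

Note that passing to the Ulrich dual changes the sign of $k$. The next criterion reduces to \cite[Theorem 2.4]{FLP} when $\cA=0$.

\begin{lem}\label{ext}
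Let $\cA$ be a vector bundle and $\cB$ a torsion-free sheaf on $S$, not both zero. The rule $\cT=\pi_*(\cG(-\xi))$ is a bijection between extensions of the two forms
\[
0\to\pi^*\cA(2\xi)\to\cG\to\pi^*\cB(\xi)\to0,\qquad
0\to\cA\otimes\cE\to\cT\to\cB\to0 .
\]
The sheaf $\cG$ is an Ulrich bundle if and only if $\cT$, $\cA$ and $\cB(-H)$ are acyclic.
\end{lem}

\begin{proof}
By adjunction, $\Ext^1_X(\pi^*\cB,\pi^*\cA(\xi))=\Ext^1_S(\cB,\cA\otimes\cE)$. For $j=1,2,3$ the complex $R\pi_*\cG(-j\xi)$ is $\cT$, $\cA$ and $\cB(-H)[-1]$ respectively. Now apply Proposition \ref{facts}(i).
\end{proof}

\begin{dfn}
Consider an exact sequence on $S$
\[
\sigma\colon\quad 0\to\cN\to\cT\xrightarrow{\,q\,}\cB\to0,
\]
with $\cN$ locally free, possibly zero, and $\cB\neq0$ torsion-free. We call $\sigma$ \emph{admissible} if $\Hom(\cT,\cB(K))=H^0(K)\cdot q$.

Let $Z=\{p_1,\dots,p_\nu\}$ be a set of points at which $\cB$ is locally free, and let $\lambda=(\lambda_i)\colon\cB\to\cO_Z$ be a surjection. Put $\cB_\lambda=\ker\lambda$ and $\cT_\lambda=\ker(\lambda q)$. The sequence $\sigma_\lambda\colon0\to\cN\to\cT_\lambda\to\cB_\lambda\to0$ is a \emph{modification of $\sigma$ at $\nu$ points}. It is \emph{general} if the pairs $(p_i,\lambda_i)$ are general.
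\end{dfn}

Every map $\cT_\lambda\to\cB_\lambda(K)$ extends across $Z$ to a map $\cT\to\cB(K)$. Hence modifications of admissible sequences are admissible.

If $\sigma$ is admissible, then $\Hom(\cB,\cB(K))=H^0(K)\cdot\mathrm{id}$, and by Serre duality the map $\Ext^2(\cB,\cT)\to\Ext^2(\cB,\cB)$ is bijective. So the class $\eta\in\Ext^1(\cB,\cN)$ of $\sigma$ induces a surjection
\begin{equation}\label{onto}
\Ext^1(\cB,\cB)\twoheadrightarrow\Ext^2(\cB,\cN).
\end{equation}

\begin{prop}\label{smooth}
Let $\sigma$ be admissible, with $\rk\cB\ge2$. Let $D$ be a divisor such that $H^0(\cB(D))=H^1(\cB(D))=0$, and let $\sigma_\lambda$ be a general modification at $\nu=h^2(\cB(D))$ points. Then $\sigma_\lambda$ is a member of a flat family of sequences
\[
0\to\cN\to\cT_t\to\cB_t\to0
\]
over a smooth connected curve, such that $\cB_t(D)$ is acyclic for general $t$.
\end{prop}

\begin{proof}
We may assume $\nu>0$. Trivialize $K$ and $D$ at the points $p_i$, and choose general vectors $\mu_i\in\cB|_{p_i}$ with $\lambda_i(\mu_i)=0$. The triples $(p_i,\lambda_i,\mu_i)$ vary in an irreducible variety, and every vector occurs in such a triple because $\rk\cB\geq2$. Thus the $\mu_i$ are general vectors at general points. Evaluation on them is therefore an isomorphism from $\Hom(\cB,\cO_S(K-D))=H^2(\cB(D))^*$ to $\CC^\nu$.

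Regard $\mu=(\mu_i)$ as an element of $\Ext^2(\cO_Z,\cB)\cong\bigoplus\cB|_{p_i}$. By Serre duality, what we have just said means that
\begin{equation}\label{muiso}
\mu\colon H^0(\cO_Z(D))\to H^2(\cB(D))\quad\text{is bijective.}
\end{equation}
Let $\iota\colon\cB_\lambda\to\cB$ be the inclusion, and let $\partial\in\Ext^1(\cO_Z,\cB_\lambda)$ be the class of $0\to\cB_\lambda\to\cB\to\cO_Z\to0$. We claim that there is $\theta\in\Ext^1(\cB_\lambda,\cB_\lambda)$ with
\begin{equation}\label{theta}
\iota\theta\partial=\mu,\qquad \eta\iota\theta=0 .
\end{equation}

The class $\mu\lambda\in\Ext^2(\cB,\cB)$ pairs with $\varphi\in\Hom(\cB,\cB(K))$ to give $\sum\lambda_i(\varphi\mu_i)$. This is zero because $\varphi$ is scalar. Hence $\mu\lambda=0$, and $\mu=\mu'\partial$ for some $\mu'\in\Ext^1(\cB_\lambda,\cB)$. We may add to $\mu'$ any class $\kappa\iota$ with $\kappa\in\Ext^1(\cB,\cB)$. Both \eqref{onto} and $\Ext^2(\cB,\cN)\to\Ext^2(\cB_\lambda,\cN)$ are surjective, so we can arrange that $\eta\mu'=0$. Finally, $\Ext^1(\cB,\cO_Z)=0$, so composition with $\partial$ embeds $\Ext^1(\cB_\lambda,\cO_Z)$ in $\Ext^2(\cO_Z,\cO_Z)$. It sends $\lambda\mu'$ to $\lambda\mu=(\lambda_i(\mu_i))=0$. Thus $\lambda\mu'=0$ and $\mu'=\iota\theta$, which proves the claim.

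The sheaf $\cB_\lambda$ is unobstructed. Take a deformation of it over a smooth affine pointed variety $(\Delta,0)$ with surjective Kodaira--Spencer map. Let $(C^\bullet,d_t)$ be the minimal complex for $\Ext^\bullet(\cB_t,\cN)$, and put
\[
\Sigma=\{(t,y): t\in\Delta,\ y\in C^1|_t,\ d_ty=0\}.
\]
The sequence $\sigma_\lambda$ is the point $(0,\eta\iota)$ of $\Sigma$. At this point the differential of the equations of $\Sigma$ sends a tangent vector with Kodaira--Spencer class $\theta'$ to $\pm\eta\iota\theta'\in\Ext^2(\cB_\lambda,\cN)$. It is surjective by \eqref{onto} for $\sigma_\lambda$, so $\Sigma$ is smooth there. By \eqref{theta}, $\Sigma$ contains a smooth affine curve through this point with Kodaira--Spencer class $\theta$. The cocycle $y$ defines a family of extensions over this curve.

Along the curve, the minimal complex for $H^\bullet(\cB_t(D))$ has two terms. Their fibres at $0$ are
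\[
H^1(\cB_\lambda(D))\cong H^0(\cO_Z(D)),\qquad H^2(\cB_\lambda(D))\cong H^2(\cB(D)).
\]
By \eqref{theta} the differential is $\pm t\mu+O(t^2)$ in a local parameter $t$. By \eqref{muiso} it is invertible for general $t$.
\end{proof}

\begin{corol}\label{crit}
Let $\cA$ be an acyclic vector bundle, possibly zero, with $H^0(\cA\otimes\cE)=0$. Let $0\to\cA\otimes\cE\to\cT\to\cB\to0$ be admissible, with $\rk\cB\ge2$. Suppose that
\[
H^1(\cT)=H^2(\cT)=0,\qquad H^0(\cB(-H))=H^1(\cB(-H))=0,
\]
and that $\chi(\cT)=\chi(\cB(-H))$. Then $X$ supports an Ulrich bundle of rank $\rk\cA+\rk\cB$.
\end{corol}

\begin{proof}
Put $\nu=h^0(\cT)=h^2(\cB(-H))$. The space $H^0(\cT)$ embeds in $H^0(\cB)$. So for a general modification at $\nu$ points the map $H^0(\cT)\to H^0(\cO_Z)$ is bijective, and $\cT_\lambda$ is acyclic. Apply Proposition \ref{smooth} with $D=-H$. For general $t$ both $\cT_t$ and $\cB_t(-H)$ are acyclic and $\cB_t$ is torsion-free, so Lemma \ref{ext} applies.
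\end{proof}

\section{The $K3$ scroll in $\PP^5$}\label{K3}

Let $S$ be a smooth transversal section of $\GG(1,5)\subset\PP^{14}$ by a $\PP^8$, and let $\cE$ be the restriction of the universal rank two quotient bundle $\mathcal U$. We call $X=\PP(\cE)$ a \emph{$K3$ scroll} if the natural map $X\to\PP^5$ is an embedding. Here $H^2=14$, $c_2(\cE)=5$, $d=9$ and $g=8$.

By Bott's theorem, $H^i(\mathcal U(t))=0$ for $0<i<8$ and all $t$, and $H^0(\mathcal U(-1))=0$. Also $H^0(\mathcal U(1))$ is an irreducible representation, hence a quotient of $H^0(\cO(1))\otimes H^0(\mathcal U)$. The Koszul complex of $S$ then shows that $h^0(\cE)=6$, $H^2(\cE)=0$, $H^1(\cE(tH))=0$ for all $t$, and that
\begin{equation}\label{mult}
H^0(H)\otimes H^0(\cE)\to H^0(\cE(H))\quad\text{is surjective.}
\end{equation}

Fix $x\in S$, put $U=H^0(\cI_x(H))\cong\CC^8$, and define $\cF$ by
\begin{equation}\label{F}
0\to\cF\to U\otimes\cO_S\to\cI_x(H)\to0 .
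\end{equation}
This is a vector bundle of rank $7$, with $c_1(\cF)=-H$, $H^0(\cF)=H^1(\cF)=0$ and $h^2(\cF)=8$.

\begin{lem}\label{Flem}
The bundle $\cF$ is simple, $H^1(\cF\otimes\cE)=H^2(\cF\otimes\cE)=0$, and $h^0(\cF\otimes\cE)=16$.
\end{lem}

\begin{proof}
The inclusion $U^*\subset H^0(\cF^\vee)$ is an equality, since $h^2(\cF)=8$. So an endomorphism of $\cF$ extends to the sequence \eqref{F}. It acts by a scalar on $\cI_x(H)$, hence on $U$, hence on $\cF$.

Choose $v,w\in H^0(\cE)$ spanning the fibre at $x$, so that $H^0(H)=U\oplus\CC(v\wedge w)$. By \eqref{mult}, a section of $\cI_x\otimes\cE(H)$ is congruent modulo $U\cdot H^0(\cE)$ to $(v\wedge w)u$, for some $u\in H^0(\cE)$ with $u(x)=0$. The identity
\[
(v\wedge w)u+(w\wedge u)v+(u\wedge v)w=0
\]
shows that $(v\wedge w)u$ lies in $U\cdot H^0(\cE)$ as well. Therefore $H^1(\cF\otimes\cE)=0$. We get $H^2(\cF\otimes\cE)=0$ from $H^1(\cI_x\otimes\cE(H))=H^2(\cE)=0$. The value $16$ follows from \eqref{RR1}.
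\end{proof}

\begin{lem}\label{sub}
Let $M$ be a line bundle on $S$. If $h^0(M)\ge2$, then $h^0(\cE(-M))\le1$. If $h^0(M)\ge3$, then $h^0(\cE(-M))=0$.
\end{lem}

\begin{proof}
Suppose that $h^0(M)\geq 2$ and $h^0(\cE(-M))\ge2$, and let $\Gamma$ be an integral component of a member of $|M|$. Two independent sections of $\cE$ vanish on $\Gamma$, so the surface $\pi^{-1}(\Gamma)$ lies in a $\PP^3$. Hence $H^1(\cO_\Gamma)=H^1(\cO_{\pi^{-1}(\Gamma)})=0$. Then $S$ is covered by rational curves, which is false.

If $M\subset\cE$ and $h^0(M)\geq3$, the rational section of $\pi$ defined by $M$ lies in three independent hyperplanes, that is, in a plane. This is impossible, since it is birational to $S$.
\end{proof}

\begin{lem}\label{interp}
If $\cF_\lambda$ is a general modification of $\cF$ at $8$ points, then $\cF_\lambda\otimes\cE$ is acyclic.
\end{lem}

\begin{proof}
Let $P_0=H^0(\cF\otimes\cE)=\Hom(\cF^\vee,\cE)$. We view $\lambda_i$ as a vector of $\cF^\vee|_{p_i}$, and put
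\[
P_j=\{\omega\in P_0:\ \omega(\lambda_1)=\dots=\omega(\lambda_j)=0\}.
\]
By Lemma \ref{Flem} and semicontinuity, it is enough to find one choice with $P_8=0$.

For an invertible subsheaf $M\subset\cE$, consider
\[
P^M=H^0(\cF\otimes M)=\ker\bigl(U\otimes H^0(M)\to H^0(M+H)\bigr)\subset P_0 .
\]
By Lemma \ref{sub} we have $h^0(M)\le2$. If $h^0(M)\le1$, then $P^M=0$. If $h^0(M)=2$, then $\dim P^M\le8$, since multiplication by a nonzero section is injective on $U$. There are only countably many subsheaves of the latter kind, by Lemma \ref{sub} and the countability of $\Pic(S)$.

We choose the pairs $(p_j,\lambda_j)$ inductively so that
\[
\dim P_j=16-2j,\qquad \dim(P_j\cap P^M)\le 8-j\quad\text{for all }M .
\]
Suppose this holds for some $j\le7$. A very general pair $(p,\lambda)$ lowers the dimension of every nonzero $P_j\cap P^M$. So it remains to show that evaluation at a general $(p,\lambda)$ maps $P_j$ onto $\cE|_p$.

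Assume not. Over the function field of $S$, write the elements of $P_j$ as pairs $(a,b)$ of linear forms in $\lambda$. Then $ab'=a'b$ for any two elements $(a,b)$ and $(a',b')$.

If some nonzero element has generic rank one, we may change basis so that it is $(a,0)$. Then $b'=0$ for all elements, so $P_j\subset P^M$ for some $M$. This contradicts $16-2j>8-j$.

Otherwise, take $\omega,\omega'\in P_j$ linearly independent over $\CC$. The two forms of $\omega$ are independent, so $\omega'=f\omega$ for a nonconstant rational function $f$. Let $M$ be the polar divisor of $f$, so that $h^0(M)\ge2$. Then $\omega$ factors through a generically surjective map $\cF^\vee\to\cE(-M)$. Since $\cF^\vee$ is generically generated by its sections, $h^0(\cE(-M))\ge2$. This contradicts Lemma \ref{sub}.
\end{proof}

\begin{thm}\label{seven}
Every $K3$ scroll $X\subset\PP^5$ supports an Ulrich bundle of rank $7$ with first Chern class $14\xi-H$.
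\end{thm}

\begin{proof}
Apply Proposition \ref{smooth} with $\cN=0$, $\cT=\cB=\cF$ and $D=0$. It deforms $\cF_\lambda$ to an acyclic sheaf $\cA$. By Lemma \ref{interp} and semicontinuity we may assume that $\cA\otimes\cE$ is acyclic too. For $\cG=\pi^*\cA(2\xi)$, the complexes $R\pi_*\cG(-j\xi)$ with $j=1,2,3$ are $\cA\otimes\cE$, $\cA$ and $0$. So $\cG$ is an Ulrich bundle by Proposition \ref{facts}(i).
\end{proof}

\begin{corol}\label{K3cor}
Let $X\subset\PP^5$ be a $K3$ scroll with $\Pic(S)=\ZZ H$. There is an Ulrich bundle of rank $r$ and first Chern class $c_1$ on $X$ if and only if
\[
c_1=(r+7m)\,\xi+\tfrac12(r-9m)\,H
\]
for an integer $m\equiv r\pmod 2$ with $7|m|\le r$. In particular, the ranks that occur are all $r\notin\{1,3,5\}$, and the Ulrich bundles of rank $7$ are stable.
\end{corol}

\begin{proof}
With $D=bH$, equation \eqref{deg} reads $9k+14b=7r$. So $k=7m$, and the stated conditions are necessary. Theorem \ref{seven} and Ulrich duality realize $(r,m)=(7,\pm1)$, and \cite[Theorem 3.1]{FLP} realizes $(2,0)$. Direct sums give the remaining pairs. Stability in rank $7$ follows from Proposition \ref{facts}(iv).
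\end{proof}

\section{Scrolls over the plane, the quadric and $\FF_1$}\label{rational}

By \cite[Corollary 2.2]{FLP}, the scroll $X$ supports an Ulrich line bundle if and only if there is an acyclic line bundle $D$ on $S$ such that $D-H$ or $\cE(D)$ is acyclic. On $\PP^2$ we have $c_1(\cE)\geq2$, so this means that $\cE(-1)$ or $\cE(-2)$ is acyclic.

\begin{prop}\label{easy}
Items (3) and (4) of Theorem \ref{B} hold, and these scrolls support Ulrich bundles of rank two.
\end{prop}

\begin{proof}
Let $S=\PP^2$. If $c_1(\cE)=2$, then $\cE=\cO(1)^2$ and $\cE(-2)$ is acyclic. If $c_1(\cE)=2m+3$, then Corollary \ref{crit} applies to $\cA=0$ and $\cT=\cB=\cO(m)^r$, for every $r\ge2$.

On $\mathcal Q^2$ with $H=\cO(a,b)$, both $D=\cO(a-1,-1)$ and $D-H$ are acyclic, whatever the value of $c_2(\cE)$. For the Palatini scroll see \cite[Theorem 0.1(2)]{FLP}.

The scrolls over $\FF_1$ have Ulrich bundles of rank two and none of rank one, by \cite[Theorem 0.1(5)]{FLP}. Rank three, first obtained in \cite{FF24}, also follows from Corollary \ref{crit} with $\cA=0$ and $\cT=\cB=\cO(f)^2\oplus\cO(2f)$. Indeed $\cB$ and $\cB^\vee(K+H)=\cO(C_0+f)^2\oplus\cO(C_0)$ both have seven sections and no higher cohomology.
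\end{proof}

For the rest of this section, $S=\PP^2$ and $c_1(\cE)=4$. Write $c_2=c_2(\cE)$ and $\cE_0=\cE(-2)$. Then $g=3$, $d=16-c_2$ and $\chi(\cE_0)=6-c_2$. Since $\cE$ is ample, $\cE_0$ restricts to every line as $\cO^2$ or $\cO(1)\oplus\cO(-1)$. In particular $H^0(\cE_0(-2))=0$, and $H^2(\cE_0(t))=0$ for $t\geq-1$.

\begin{lem}\label{list}
We have $3\le c_2\le10$. If $c_2=3$, then $\cE=\cO(1)\oplus\cO(3)$. If $c_2=5$, there is an exact sequence $0\to\cO\to\cE_0\to\cI_p\to0$ for a point $p$. If $c_2\ge6$, then $H^0(\cE_0)=0$.
\end{lem}

\begin{proof}
Restriction to lines shows that a nonzero section of $\cE_0(-1)$ vanishes nowhere. If one exists, then $\cE=\cO(1)\oplus\cO(3)$. If not, a nonzero section of $\cE_0$ has a finite zero scheme of length $c_2-4$. No line meets this scheme in length two or more, so $c_2\in\{4,5\}$. If $H^0(\cE_0)=0$, then $\chi(\cE_0)\le0$, so $c_2\geq6$. Finally, $X$ has Picard number two, so it spans at least a $\PP^5$. Its curve sections are then nonplanar curves of genus $3$, whence $d\ge6$.
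\end{proof}

\begin{prop}\label{no3}
If $c_2\in\{3,5,7\}$, then $X$ supports no Ulrich bundle of rank $3$.
\end{prop}

\begin{proof}
Let $\cG$ be such a bundle. By \eqref{deg} we have $k=\pm2$, and after passing to the Ulrich dual we may take $k=2$. By Lemma \ref{num}, $\cG$ restricts to every fibre as $\cO(2)^2\oplus\cO(1)$. So $\cG$ is an extension as in Lemma \ref{ext}, with $\cA=\pi_*\cG(-2\xi)$ of rank two and $\cB=\cO(b)$. Since $\cO(b-4)$ is acyclic, $b\in\{2,3\}$.

Put $\cN=\cA\otimes\cE$, and let $\eta\in H^1(\cN(-b))$ be the extension class. Since $\cT$ is acyclic,
\begin{equation}\label{cyc}
H^0(\cO(b))\to H^1(\cN),\quad u\mapsto u\eta,\quad\text{is bijective,}
\end{equation}
and $\chi(\cN)=-h^0(\cO(b))=2-4b$. By \eqref{RR1}, the integer $c=c_1(\cA)+4$ equals $(c_2-5)/2-b$.

The product of the alternating forms on $\cA$ and $\cE$ is a nondegenerate symmetric form $\cN\otimes\cN\to\cO(c)$. The pairing that it induces on first cohomology is skew-symmetric, so $\langle\eta,\eta\rangle=0$ in $H^2(\cO(c-2b))$. Put
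\[
s=b-c-3=2b-(c_2+1)/2 .
\]
Unless $(c_2,b)=(3,3)$, we have $0\le s\le b$. Let $v$ be a nonzero form of degree $s$. Then $v\eta\in H^1(\cN(-c-3))$ is nonzero by \eqref{cyc}. On the other hand, $\langle u\eta,v\eta\rangle=uv\langle\eta,\eta\rangle=0$ for every $u$ of degree $b$. So $v\eta$ is orthogonal to all of $H^1(\cN)$, which contradicts Serre duality.

If $(c_2,b)=(3,3)$, then $\cN=\cA(1)\oplus\cA(3)$ and $c_1(\cA)=-8$. The component of $\eta$ in $H^1(\cA)=0$ vanishes, so \eqref{cyc} forces $H^1(\cA(3))=0$. But $\chi(\cA(3))=-6$.
\end{proof}

\begin{prop}\label{yes5}
If $c_2\in\{3,5,7\}$, then $X$ supports an Ulrich bundle of rank $5$.
\end{prop}

\begin{proof}
We first find an acyclic bundle $\cA$ of rank two such that $\cN=\cA\otimes\cE$ satisfies
\begin{equation}\label{Ncond}
h^0(\cN)=h^2(\cN)=0,\qquad h^1(\cN)=2,\qquad h^0(\cN^\vee(-1))\le4 .
\end{equation}
\begin{itemize}
\item For $c_2=7$ take $\cA=\cO(-2)^2$. Then $\cN=\cE_0^2$, with $\chi(\cE_0)=-1$ and $H^0(\cE_0)=0$.
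\item For $c_2=5$ take $\cA=\Omega(-1)$. Then $\cN=\cE_0\otimes\Omega(1)\cong\cN^\vee(-1)$. Since $\Omega(1)$ is acyclic, \eqref{Ncond} follows from the sequence in Lemma \ref{list}.
\item For $c_2=3$ let $\cM$ be the cokernel of a general map $\cO(-2)^2\to\cO(-1)^4$. It is an acyclic bundle of rank two with $c_1=0$, so $\cA=\cM(-3)$ is acyclic by Serre duality. Here $\cN=\cM(-2)\oplus\cM$, with $h^1(\cM(-2))=2$ and $h^0(\cM(1))=4$.
\end{itemize}

Let $Z$ consist of six general points. The sheaf $\cI_Z(2)$ is acyclic, and $\Ext^1(\cI_Z(2),\cO)=H^1(\cI_Z(-1))^*\cong\CC^Z$. Divide $Z$ into two triples. Their indicator functions define an extension
\[
0\to\cO^2\to\cB\to\cI_Z(2)\to0 .
\]
The coboundary $H^1(\cI_Z(-2))\to H^2(\cO(-4))^2$ is transpose to the evaluation of one linear form on each triple, so it is bijective. Hence $\cB(-4)$ is acyclic, while the only cohomology of $\cB$ is $H^0(\cB)=\CC^2$.

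By \eqref{Ncond} we have $\Ext^2(\cI_Z(2),\cN)=H^0(\cI_Z\otimes\cN^\vee(-1))^*=0$. Thus
\[
\Ext^1(\cB,\cN)\to\Ext^1(\cO^2,\cN)=\Hom(H^0(\cB),H^1(\cN))
\]
is surjective. A class mapping to an isomorphism gives an acyclic $\cT$, and Lemma \ref{ext} applies.
\end{proof}

\begin{prop}\label{yes3}
If $c_2=9$, then $X$ supports an Ulrich bundle of rank $3$.
\end{prop}

\begin{proof}
We use Lemma \ref{ext} with $\cA=\cO(-2)^2$ and $\cB=\cO(2)$. Here $h^1(\cE_0(-2))=5$ and $h^1(\cE_0)=3$. An extension is a pair $\eta_1,\eta_2\in H^1(\cE_0(-2))$, and $\cT$ is acyclic if the induced map $H^0(\cO(2))\to H^1(\cE_0)^2$ of six-dimensional spaces is injective. So we need a two-dimensional subspace of $H^1(\cE_0(-2))$ that is annihilated by no conic.

The kernel of multiplication by a conic $Q$ has dimension $\kappa(Q)=h^0(\cE_0|_Q)$. If $Q$ is smooth, ampleness gives $\cE_0|_Q=\cO_{\PP^1}(a)\oplus\cO_{\PP^1}(-a)$ with $0\le a\le3$, so $\kappa(Q)\le4$. If $Q=\ell+\ell'$, possibly with $\ell=\ell'$, the sequence $0\to\cO_\ell(-1)\to\cO_Q\to\cO_{\ell'}\to0$ gives $\kappa(Q)\le3$. Equality requires $\cE_0$ to be nontrivial on both lines. As $\cE_0$ is stable, such lines form a family of dimension at most one, by the Grauert--M\"ulich theorem.

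The singular conics form a hypersurface in $\PP^5$. Therefore the closed sets $\{\kappa\ge3\}$ and $\{\kappa\ge4\}$ have dimension at most $3$ and $0$ respectively. The subspaces annihilated by some conic thus form a set of dimension at most $\max(5,\,3+2,\,0+4)=5$. The Grassmannian of two-dimensional subspaces of $\CC^5$ has dimension $6$.
\end{proof}

\begin{thm}\label{four}
If $S=\PP^2$ and $c_1(\cE)=4$, then $o(X)$ is given by the table in Theorem \ref{B}.
\end{thm}

\begin{proof}
For odd $r$, equation \eqref{deg} gives $kc_2\equiv2\pmod4$. This is impossible for $c_2=4,8$. For odd $c_2$ it forces $r\ge3$, and the last three propositions give the answer.

If $c_2=6$, then $\cE_0$ is acyclic. Let $c_2=10$, so that $\chi(\cE(-1))=0$. A nonzero section of $\cE(-1)$ would have finitely many zeros. It would therefore define an integral surface in $X$ of degree $d-4=2$, with a birational morphism to $\PP^2$. No quadric has such a morphism, so $\cE(-1)$ is acyclic. In both cases $o(X)=1$, as in \cite{FLP}.
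\end{proof}

\section{Odd ranks on arbitrary scrolls}\label{odd}

We now prove Theorem \ref{A}. Since $\cE$ is ample, the polarized surface $(S,H)$ contains no line. If $g\le1$, it is a surface of minimal degree or an anticanonically embedded del Pezzo surface. It is therefore $(\PP^2,\cO(2))$, $(\PP^2,\cO(3))$ or $(\mathcal Q^2,\cO(2,2))$, and Proposition \ref{easy} gives Ulrich bundles of rank two and of odd rank. From now on we assume $g\ge2$.

We will start from a sequence with the right numerical invariants and remove its unwanted cohomology by extensions with certain rank two bundles.

Let $W\subset S$ be a general set of $g+2p_g$ points. We have $h^0(K+H)=g+p_g$, and we claim that $h^0(2K+H)<|W|$. For a $K3$ surface this is clear. For a rational surface, $|K+H|$ cuts out the complete canonical series on a smooth member of $|H|$. It therefore has no fixed curve, and $h^0(2K+H)<h^0(K+H)$ because $-K$ is effective and nonzero. It follows that
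\[
H^0(\cI_W(K+H))=H^0(\cI_W(2K+H))=0,
\]
and that no member of $|2K+H|$ contains all but one of the points of $W$. This is the Cayley--Bacharach condition, so Serre's construction \cite[Theorem 5.1.1]{HL} gives a vector bundle
\begin{equation}\label{block}
0\to\cO_S\to\cV\xrightarrow{\,\psi\,}\cI_W(K+H)\to0 .
\end{equation}
We call $\cV$ a \emph{block}. When several blocks occur, their sets $W$ are taken pairwise disjoint.

\begin{lem}\label{blocks}
Let $\cV$ and $\cV'$ be blocks with disjoint sets $W$ and $W'$.
\begin{itemize}
\item[(i)] The only cohomology of $\cV$ is $H^0(\cV)=H^0(\cO_S)$. The only cohomology of $\cV(-H)$ is $H^2$, which $\psi$ maps isomorphically onto $H^2(K)$.
\item[(ii)] $\Hom(\cV',\cI_W(2K+H))=0$ and $\Hom(\cV',\cV(K))=0$.
\item[(iii)] $\Hom(\cV,\cV(K))=H^0(K)\cdot\mathrm{id}$.
\end{itemize}
\end{lem}

\begin{proof}
From \eqref{block} we get $h^0(\cV)=\chi(\cV)=1$ and $H^0(\cV(-H))=0$. Since $\cV^\vee(K)\cong\cV(-H)$, Serre duality gives the dimensions in (i). The map induced by $\psi$ on $H^2$ is surjective, hence bijective.

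Next, $\Hom(\cV',\cO_S(2K+H))\cong H^0(\cV'(K))=H^0(K)$. This space is thus $H^0(K)\cdot\psi'$, and $\psi'$ does not vanish on $W$. Also $\Hom(\cV',\cO_S(K))=H^2(\cV')^*=0$. Twisting \eqref{block} by $K$, we obtain (ii). The same computation with $\cV'=\cV$ gives $\dim\Hom(\cV,\cV(K))\le p_g$, which is (iii).
\end{proof}

In particular, Corollary \ref{crit} with $\cA=0$ and $\cT=\cB=\cV$ recovers the existence of Ulrich bundles of rank two.

\begin{thm}\label{suff}
If \eqref{cong} holds, then $X$ supports an Ulrich bundle of odd rank.
\end{thm}

\begin{proof}
Write $H\cdot\Pic(S)=\delta\ZZ$ with $\delta>0$. Then $\delta$ divides $H^2$ and $2g-2$. By \eqref{cong} there is an integer $k\ge2$ with $kd\equiv g-1\pmod\delta$.

\smallskip
\emph{Step 1: the bundle $\cA$.} There are stable bundles of rank $k$ on $S$ \cite[Theorem 5.2.5]{HL}. A sufficiently negative twist $\cF$ of such a bundle has $H^0(\cF(H))=H^1(\cF)=0$. Since $\cF$ is simple and $-K$ is effective, $\Hom(\cF,\cF(K))=H^0(K)\cdot\mathrm{id}$. Proposition \ref{smooth} with $\cN=0$ and $D=0$ gives an acyclic torsion-free sheaf $\cA$ of rank $k$ with $H^0(\cA(H))=0$.

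Let $l$ be the length of $\cA^{\vee\vee}/\cA$, so that $h^0(\cA^{\vee\vee})=l$. If $l>0$, then $h^0(\cA^{\vee\vee}(H))>l$, and so $H^0(\cA(H))\ne0$. Hence $\cA$ is locally free.

Put $\cN=\cA\otimes\cE$. Since $\cE^\vee(H)\cong\cE$ is globally generated, $\cN$ embeds in a sum of copies of $\cA(H)$. Thus $H^0(\cN)=0$. We now construct sequences $\sigma_i\colon0\to\cN\to\cT_i\xrightarrow{q}\cB_i\to0$ for $i=1,\dots,4$, all satisfying
\begin{equation}\label{bal}
\chi(\cT_i)=\chi(\cB_i(-H)),\qquad k+\rk\cB_i\ \text{ is odd}.
\end{equation}

\smallskip
\emph{Step 2: the numerical invariants.} If $S$ is rational, let $\cR=\cO_S$. If $S$ is a $K3$ surface, so that $g\geq3$, let $\cR$ be the cokernel of $\cO_S(-H)\to H^0(H)^*\otimes\cO_S$. In both cases $\cR$ is a globally generated bundle with $H^2(\cR)=0$. The number $c_1(\cR)\cdot H-(g-1)\rk\cR$ equals $1-g$ or $(2-g)(g-1)$, so it is negative.

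Embed $\cN$ as a subbundle of $\cO_S(tH)^m$, with $t>0$ and $m\equiv k\pmod2$. Put
\[
\cT_1=\cO_S(tH)^m\oplus\cR^{2a}\oplus\cO_S(L),\qquad \cB_1=\cT_1/\cN,
\]
where $a$ and $L$ are to be chosen. Then $r_1=k+\rk\cB_1$ is odd. By \eqref{RR1} and \eqref{RR2},
\[
\chi(\cT_1)-\chi(\cB_1(-H))=(c_1(\cA)+c_1(\cB_1))\cdot H+kd-r_1(g-1)=L\cdot H-n_a,
\]
where $n_a$ is independent of $L$, divisible by $\delta$, and tends to infinity with $a$.

Fix $D_0$ with $D_0\cdot H=\delta$. For $a\gg0$, take $L=jD_0+sH$ with $0\le j<H^2/\delta$ and $L\cdot H=n_a$. Then $s$ is large, so $L$ is globally generated and $H^2(L)=0$. Thus $\sigma_1$ is a sequence of vector bundles satisfying \eqref{bal}, with $\cT_1$ globally generated and $H^2(\cT_1)=0$.

\smallskip
\emph{Step 3: admissibility.} Let $\sigma_2$ be a general modification of $\sigma_1$ at a large set $Z$. It satisfies \eqref{bal}, and $H^2(\cT_2)=0$. The space $\Hom(\cT_2,\cB_2(K))$ consists of the maps $\varphi\colon\cT_1\to\cB_1(K)$ such that $\lambda_i\varphi$ is a multiple of $\lambda_iq$ at each $p_i$. A map with this property for all pairs $(p,\lambda)$ lies in $H^0(K)\cdot q$. So each new general point lowers the dimension of this space until it equals $H^0(K)\cdot q$. Hence $\sigma_2$ is admissible when $Z$ is large. Enlarging $Z$, we may also assume that
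\begin{equation}\label{big}
H^0(\cB_2)=0,\qquad h^1(\cB_2(-H))>h^0(\cN^\vee(K+H)),\qquad h^1(\cT_2)>h^1(\cN).
\end{equation}

From now on all blocks have $W\cap Z=\emptyset$. They satisfy
\begin{equation}\label{orth}
\Hom(\cV,\cB_2(K))=\Hom(\cT_2,\cI_W(2K+H))=\Hom(\cT_2,\cV(K))=0 .
\end{equation}
The first vanishing follows from \eqref{block}, because $H^0(\cB_2(K))$ and $\Hom(\cI_W(H),\cB_2)=H^0(\cB_2(-H))$ both embed in $H^0(\cB_2)=0$. For the second, such a map extends across $Z$ to the globally generated bundle $\cT_1$, and $H^0(\cI_W(2K+H))=0$. The third follows from the second and from $\Hom(\cT_2,\cO_S(K))=H^2(\cT_2)^*=0$.

\smallskip
\emph{Step 4: removing $H^1(\cB_2(-H))$.} The kernel of
\[
q^*\colon\Ext^1(\cB_2,\cO_S(K+H))\to\Ext^1(\cT_2,\cO_S(K+H))
\]
is a quotient of $H^0(\cN^\vee(K+H))$. The source is $H^1(\cB_2(-H))^*$, so by \eqref{big} it has a basis $(\alpha_j)$ with $q^*\alpha_j\ne0$ for all $j$. Take one block $\cV_j$ for each $j$. The class $\alpha_j$ lifts through $\psi_j$ to some $\varepsilon_j\in\Ext^1(\cB_2,\cV_j)$, because $\Ext^1(\cB_2,\cO_{W_j})=0$ and $\Ext^2(\cB_2,\cO_S)=H^0(\cB_2(K))^*=0$.

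Define $\sigma_3$ by the extension with classes $\varepsilon_j$ and its pullback along $q$:
\[
0\to\textstyle\bigoplus\cV_j\to\cB_3\to\cB_2\to0,\qquad
0\to\bigoplus\cV_j\to\cT_3\to\cT_2\to0 .
\]
By Lemma \ref{blocks}(i), the coboundary $H^1(\cB_2(-H))\to\bigoplus H^2(\cV_j(-H))$ is bijective. So $H^0(\cB_3(-H))=H^1(\cB_3(-H))=0$. Moreover $H^2(\cT_3)=0$, $h^1(\cT_3)=h^1(\cT_2)$, and \eqref{bal} holds.

To see that $\sigma_3$ is admissible, let $\varphi\colon\cT_3\to\cB_3(K)$. By \eqref{orth} it induces a map $\cT_2\to\cB_2(K)$. After subtracting an element of $H^0(K)\cdot q$, we may therefore assume that $\varphi$ takes values in $\bigoplus\cV_j(K)$. By Lemma \ref{blocks}, its restriction to $\bigoplus\cV_j$ is diagonal, with entries in $H^0(K)$. A nonzero entry is an isomorphism and would force $q^*\varepsilon_j=0$, whereas $q^*\alpha_j\ne0$. So $\varphi$ factors through $\cT_2$, and it vanishes by \eqref{orth}.

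\smallskip
\emph{Step 5: removing $H^1(\cT_3)$.} By \eqref{big}, $H^1(\cT_3)$ has a basis $(\beta_j)$ whose elements all have nonzero image in $H^1(\cB_3)$. Take a new block $\cV_j'$ for each $j$. By \eqref{orth} and Lemma \ref{blocks}(ii), these blocks satisfy \eqref{orth} with $\cT_3,\cB_3$ in place of $\cT_2,\cB_2$. In particular $\Ext^2(\cI_{W'_j}(K+H),\cT_3)=0$ by Serre duality. So $\beta_j\in\Ext^1(\cO_S,\cT_3)$ extends to a class $\varepsilon_j'\in\Ext^1(\cV'_j,\cT_3)$.

Define $\sigma_4$ by the extension with classes $\varepsilon'_j$ and its pushout along $q$:
\[
0\to\cT_3\to\cT_4\to\textstyle\bigoplus\cV'_j\to0,\qquad
0\to\cB_3\to\cB_4\to\bigoplus\cV'_j\to0 .
\]
The coboundary $\bigoplus H^0(\cV_j')\to H^1(\cT_3)$ is bijective, so $H^1(\cT_4)=H^2(\cT_4)=0$. We still have $H^0(\cB_4(-H))=H^1(\cB_4(-H))=0$ and \eqref{bal}.

Let $\varphi\colon\cT_4\to\cB_4(K)$. It maps $\cT_3$ into $\cB_3(K)$, since $\Hom(\cT_3,\cV_j'(K))=0$. After subtracting an element of $H^0(K)\cdot q$, we may assume that it factors through $\bigoplus\cV'_j$. The induced map $\bigoplus\cV'_j\to\bigoplus\cV'_j(K)$ is diagonal. A nonzero entry would force $q_*\varepsilon'_j=0$, whereas $q_*\beta_j\ne0$. So $\varphi$ takes values in $\cB_3(K)$, and it vanishes because $\Hom(\cV_j',\cB_3(K))=0$.

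Thus $\sigma_4$ is admissible. Corollary \ref{crit} now gives an Ulrich bundle of odd rank $k+\rk\cB_4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Condition \eqref{cong} is necessary by Lemma \ref{num} and sufficient by Theorem \ref{suff}. Since rank two occurs, direct sums give all even ranks and all odd ranks $r\geq o(X)$. If an Ulrich bundle of rank $o(X)$ were not stable, one of the two bundles in Proposition \ref{facts}(iv) would have smaller odd rank.
\end{proof}

\begin{rmk}\label{last}
On $\PP^2$, condition \eqref{cong} says that either $c_1(\cE)$ is odd, or $c_2(\cE)$ has smaller $2$-adic valuation than $c_1(\cE)$. For $\cE=\cO(1)\oplus\cO(2m-1)$ and odd $r$, equation \eqref{deg} gives $k\equiv m\pmod{2m}$. Hence $m\le o(X)<\infty$ for these toric threefolds.
\end{rmk}

\begin{thebibliography}{CHGS12}

\bibitem[Ang26]{Ang} C.~Anghel, Smooth counterexamples to the Eisenbud--Schreyer--Weyman Ulrich existence problem, arXiv:2609.02718.

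\bibitem[Art89]{Art89} I.~V.~Artamkin, On deformation of sheaves, \emph{Math. USSR-Izv.} 32 (1989), 663--668.

\bibitem[Art91]{Art91} I.~V.~Artamkin, Deforming torsion-free sheaves on an algebraic surface, \emph{Math. USSR-Izv.} 36 (1991), 449--485.

\bibitem[BM26]{BM} D.~Bhattacharya and F.~Malaspina, Ulrich bundles on smooth toric threefolds with Picard number $2$, arXiv:2603.09664.

\bibitem[Cas17]{Cas} G.~Casnati, Special Ulrich bundles on non-special surfaces with $p_g=q=0$, \emph{Internat. J. Math.} 28 (2017), 1750061.

\bibitem[CH20]{CH} I.~Coskun and J.~Huizenga, Brill--Noether problems, Ulrich bundles and the cohomology of moduli spaces of sheaves, \emph{Mat. Contemp.} 47 (2020).

\bibitem[CHGS12]{CHGS} M.~Casanellas, R.~Hartshorne, F.~Geiss and F.-O.~Schreyer, Stable Ulrich bundles, \emph{Internat. J. Math.} 23 (2012), 1250083.

\bibitem[CMR18]{CMR} L.~Costa and R.~M.~Mir\'o-Roig, Ulrich bundles on Veronese surfaces, in \emph{Singularities, Algebraic Geometry, Commutative Algebra, and Related Topics}, Springer, 2018.

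\bibitem[ESW03]{ESW} D.~Eisenbud, F.-O.~Schreyer and J.~Weyman, Resultants and Chow forms via exterior syzygies, \emph{J. Amer. Math. Soc.} 16 (2003), 537--579.

\bibitem[Fae19]{Fae} D.~Faenzi, Ulrich bundles on K3 surfaces, \emph{Algebra Number Theory} 13 (2019), 1443--1454.

\bibitem[FF24]{FF24} M.~L.~Fania and F.~Flamini, Ulrich bundles on some threefold scrolls over $\FF_e$, \emph{Adv. Math.} 436 (2024), 109409.

\bibitem[FF25]{FF25} M.~L.~Fania and F.~Flamini, On some ``sporadic'' moduli spaces of Ulrich bundles on some 3-fold scrolls over $\FF_0$, \emph{Rend. Istit. Mat. Univ. Trieste} 57 (2025), Art.~21.

\bibitem[FF26]{FF26} M.~L.~Fania and F.~Flamini, Ulrich wildness of some decomposable threefold scrolls over $\FF_a$, arXiv:2606.05827.

\bibitem[FFMP25]{FFMP} M.~L.~Fania, F.~Flamini, F.~Malaspina and J.~Pons-Llopis, Ulrich bundles on decomposable threefold scrolls over $\FF_a$, arXiv:2507.10423.

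\bibitem[FLP21]{FLP} M.~L.~Fania, M.~Lelli-Chiesa and J.~Pons-Llopis, Ulrich bundles on three dimensional scrolls, \emph{Int. Math. Res. Not.} (2021), 13478--13507. Numbering as in arXiv:1808.00074.

\bibitem[HL10]{HL} D.~Huybrechts and M.~Lehn, \emph{The Geometry of Moduli Spaces of Sheaves}, second edition, Cambridge University Press, 2010.

\bibitem[Hoc20]{Hoc} A.~Hochenegger, On Ulrich bundles on projective bundles, arXiv:2006.16553.

\bibitem[Muk84]{Muk} S.~Mukai, Symplectic structure of the moduli space of sheaves on an abelian or K3 surface, \emph{Invent. Math.} 77 (1984), 101--116.

\bibitem[Ott92]{Ott} G.~Ottaviani, On $3$-folds in $\PP^5$ which are scrolls, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 19 (1992), 451--471.

\end{thebibliography}

\end{document}
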